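# Best Constants for the Sharp Maximal Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines best constants in the one-dimensional Fefferman–Stein inequality $\|f\|_p\le C\|f^\#\|_p$. For the classical sharp function, the best constant is $p^{p-1}/(2(p-1)^{p-2})$ for every $p\ge6$, on the line and on an interval. For nonnegative functions on the line, the same formula holds for every $p\ge2$. For the sharp function built from quadratic oscillation, we find the best constant on an interval for all $0<p<\infty$, and on the line for all $p\ge3$. On an interval it passes through four regimes.

## 1 Introduction

A function that decays at infinity cannot be large without oscillating somewhere. Fefferman and Stein (1972) made this precise by bounding the $L^p$ norm of a function by that of its sharp maximal function, which records the largest mean oscillation around each point. Their inequality is a standard tool for interpolation with BMO and for estimating singular integrals.

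How large can a function be for a given amount of oscillation? Does a change of sign help? We study these questions in dimension one.

We first consider the classical mean oscillation. The difficulty is that the oscillation on an interval is not determined by finitely many moments, so the usual Bellman functions are unavailable. We use a functional of the whole distribution of $f$ instead. It gives the best constant for nonnegative functions when $p\ge2$, and it shows that changes of sign do not help when $p\ge6$.

We then turn to quadratic oscillation and solve the problem on an interval for every $p$. Up to $p=3$, the extremal functions have a constant sharp function. Beyond a critical exponent $p_0\in(3,4)$, the constant is that of a power singularity. In between, it is determined by an explicit system of differential equations.

Some exponents remain open, and Section 5 lists them.

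### 1.1 Related Literature

This paper draws on two lines of work. The first concerns best constants for maximal operators on the line. Grafakos and Montgomery-Smith (1997) found the norm of the uncentered Hardy–Littlewood operator. For the centered operator, Melas (2003) found the weak-type constant and Madrid (2026) the $L^p$ norm. For the sharp function, rearrangement estimates give a constant of order $p$ (Bennett and Sharpley 1988).

Kühn and Schilling (2023, Example 4.9) report an optimal bound of Kamiński and Osękowski in a one-dimensional version of the Fefferman–Stein theorem, presented there as a comparison with the Hardy–Littlewood maximal function. Our inequalities have $f$ itself on the left. We know that work only through this report, so we cannot exclude some overlap. Nothing below relies on it.

The second line concerns BMO, where the sharp function is bounded. Korenovskii (1990) and Lerner (2013) found the best John–Nirenberg constants for mean oscillation. For quadratic oscillation and $p\ge2$, Slavin and Vasyunin (2012) proved that the normalized $L^p$ norm of a mean-zero function is at most $(\Gamma(p+1)/2)^{1/p}$ times the supremum of its sharp function. We show that for $2\le p\le3$ the supremum can be replaced by the normalized $L^p$ norm at no cost. For larger $p$ we find the constant that this replacement requires.

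Several techniques are borrowed. The parabolic strip, the splitting argument and the logarithmic extremal function come from Slavin and Vasyunin (2011, 2012). Treating a running maximum as a state variable, scaling it out and imposing normal reflection is standard in martingale theory and optimal stopping (Burkholder 1997; Peskir and Shiryaev 2006). Our examples on the line use the homogenization of Stolyarov and Zatitskiy (2021), who credit the idea to Nazarov.

## 2 The Fefferman–Stein Problem

All functions are real-valued. For a bounded interval $I$, write $\langle f\rangle_I$ for the average of $f$ over $I$. For $r\in\{1,2\}$ and $f$ defined on an interval $J$, let
$$
\omega_r(I)=\big\langle|f-\langle f\rangle_I|^r\big\rangle_I^{1/r},\qquad f_r^\#(t)=\sup\{\omega_r(I):t\in I\subset J\}.
$$
The classical sharp function is $f_1^\#$. We often use the identity $\omega_1(I)=2\langle(f-x)_+\rangle_I=2\langle(x-f)_+\rangle_I$, where $x=\langle f\rangle_I$.

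For bounded $J$, the *local inequality* is
$$
\|f-\langle f\rangle_J\|_{L^p(J)}\le C\|f_r^\#\|_{L^p(J)},\qquad f\in L^r(J).\tag{1}
$$
For $J=\mathbb R$ and $p>r$, the *global inequality* is
$$
\|f\|_{L^p(\mathbb R)}\le C\|f_r^\#\|_{L^p(\mathbb R)},\qquad f\in L^p(\mathbb R).\tag{2}
$$

**Lemma 1 (Reduction).** *Let $p>r$. It suffices to prove (1) for continuous functions on compact intervals, and (2) for continuous functions. The reduction preserves nonnegativity. Moreover, (1) implies (2) with the same constant.*

### 2.1 The Power Benchmark

Let $q=p/(p-1)$, and define
$$
K_p=\frac p2\,q^{p-2}=\frac{p^{p-1}}{2(p-1)^{p-2}},\qquad Q_p=(p-1)\sqrt{1-\frac2p}.
$$
For $f(t)=t^{-1/p}$, these are the ratios of $f(t)$ to its mean and quadratic oscillations on $(0,t)$. This example lives on a half-line, but its distribution can be rearranged on the whole line with no loss in the limit.

**Lemma 2 (Lower Bounds).** *Let $p>r$. If (2) holds for all nonnegative $f$, then $C\ge K_p$ when $r=1$, and $C\ge Q_p$ when $r=2$.*

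## 3 Mean Oscillation

Our first result shows that the benchmark is exact.

**Proposition 1 (Classical Sharp Function).** *Let $r=1$.*

1. *For $p\ge6$, the best constant in both (1) and (2) is $K_p$.*
2. *For $p\ge2$, the best constant in (2) for nonnegative functions is $K_p$. The best constant for all real functions lies in $[K_p,\,2^{1/p}K_p]$.*

In particular, the best constant is asymptotic to $ep/2$ as $p\to\infty$.

The proposition follows from a stronger statement that can be proved by shortening intervals. Put $\kappa=p^2(p-1)$ and $\beta=2pq^{-p}$. For an interval with $x=\langle f\rangle_I\ge0$, define
$$
U(I)=\kappa\int_0^xc^{p-2}\int_I(f-c)_+\,dt\,dc-\beta|I|x^p .
$$
If $\langle f\rangle_I<0$, define $U(I)$ using $-f$.

**Lemma 3 (Interval Estimate).** *Let $f$ be continuous on a compact interval $J$. Suppose that $p\ge6$, or that $p\ge2$ and $f\ge0$. Then for every subinterval $I$,*
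$$
W(I):=\int_I\big(|f|^p-K_p^p(f_1^\#)^p\big)\le U(I).
$$

The intuition is as follows. If the value of $f$ at an endpoint lies between zero and the average, removing a short piece at that end does not lower $W-U$, to first order. If the value has the opposite sign, we remove a whole piece with average zero. For large $p$, the inequality has enough slack on such a piece to pay for its removal.

## 4 Quadratic Oscillation

Quadratic oscillation depends on two moments only. Together with the current level of the sharp function, they form a state of three variables, one of which can be scaled out.

### 4.1 Admissible Pairs

**Definition 1.** Let $p>2$. A pair $(\ell,T)$ is *admissible for $C$* if $\ell:[0,\infty)\to(0,1]$ is continuous, $a+\ell(a)$ is strictly increasing, $T\in C^1[0,\infty)$ has $T'>0$, and
$$
(\ell+1/\ell)\,T'=2T-p(p-1)a^{p-2},\tag{3}
$$
$$
(1+\ell^2)\big((p-2)T-aT'\big)\le pC^p.\tag{4}
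$$

Along an extremal function, $a$ is the value of $f$, and $\ell$ is the distance from that value to the average of the remaining tail. Both are measured in units of the sharp function. Equality in (4) is the normal reflection condition.

**Lemma 4 (Verification).** *Let $(\ell,T)$ be admissible for $C$, and let $f$ be continuous and nonconstant on a compact interval $J$. Write $x=\langle f\rangle_J$ and $\omega=\omega_2(J)$. Then*
$$
\big\langle|f|^p-C^p(f_2^\#)^p\big\rangle_J\le|x|^p+\big(T(|x|/\omega)-C^p\big)\omega^p.\tag{5}
$$
*In particular, (1) holds if $T(0)\le C^p$.*

The pairs we need are indexed by a parameter $\rho$. For $\rho\ge p\ge3$, set
$$
a_\rho=(\rho-1)\sqrt{1-\frac2\rho},\qquad E_\rho=\frac{\rho}{2(\rho-1)},\qquad C(p,\rho)^p=\frac{(p-1)(p-2)(\rho-1)}{\rho(\rho-p+1)}\,a_\rho^{p-2}.
$$
Note that $C(p,p)=Q_p$. Consider on $(0,a_\rho)$ the system
$$
aD'=(p-2)D-E,\qquad E'=\frac{2E}{L}\cdot\frac{E-D}{E-HD},\qquad D(a_\rho)=E(a_\rho)=E_\rho,\tag{6}
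$$
where
$$
\ell=\min\{1,\sqrt{1/E-1}\},\qquad L=\ell+\frac1\ell,\qquad H=\frac{a(1-\ell^2)}{\ell(1+\ell^2)}.
$$

**Lemma 5 (Trajectories).** *System (6) has a unique solution that is continuous at $a_\rho$ and satisfies $0<D\le E\le E_\rho$. The limit $E_0(p,\rho)=E(0+)$ exists and is continuous in $(p,\rho)$. There is $p_0\in(3,4)$ such that $E_0(p,p)\le1-2/p$ if and only if $p\ge p_0$.*

### 4.2 Best Constants

**Proposition 2 (Quadratic Sharp Function).** *Let $r=2$. The best constant in (1) is*
$$
\begin{cases}
1,&0<p\le2,\\
(\Gamma(p+1)/2)^{1/p},&2<p\le3,\\
C(p,\rho_p),&3<p<p_0,\\
Q_p,&p\ge p_0,
\end{cases}
$$
*where $\rho_p$ is the unique $\rho>p$ with $E_0(p,\rho)=1-2/p$. It is attained when $p<p_0$. For every $p\ge3$, the best constant in (2) is $Q_p$.*

The two problems differ below $p_0$ because of the last term in (5). On an interval this term must be nonpositive. On the line it disappears as $J$ grows.

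## 5 Discussion

**Signs.** Some restriction on $p$ is necessary in the first part of Proposition 1. The function $\log t$ on $(0,1)$ has variance $1$ and classical BMO norm $2/e$. Hence (1) fails at $p=2$ with the constant $K_2=1$. The threshold $6$ comes from our estimates, and we do not claim that it is optimal.

**Remaining exponents.** We have not determined the exact constant for signed functions when $r=1$ and $p<6$, or for nonnegative functions when $r=1$ and $p<2$. For $r=2$, the global problem with $2<p<3$ also remains.

**Dimension.** The proofs cut intervals at freely chosen points. They do not extend to cubes.

## 6 Concluding Remarks

For large $p$, the power singularity determines the best Fefferman–Stein constant for both notions of oscillation. For quadratic oscillation on an interval, we have also described the whole transition from this regime to the logarithmic extremals of BMO. Finding the corresponding transition for mean oscillation is a natural next problem.

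# Appendices

## A Reduction and Lower Bounds

### A.1 Proof of Lemma 1

Let $k$ be a nonnegative mollifier with small support. Minkowski's inequality gives $(f*k)_r^\#\le f_r^\#*k$. This holds on $\mathbb R$, and on any fixed compact subinterval of the interior of $J$. Apply the inequality to $f*k$, shrink the support of $k$, and exhaust $J$. Fatou's lemma gives the first claim.

If $f\in L^p(\mathbb R)$ and $J=[-n,n]$, then
$$
|J|\,\langle|f|^r\rangle_J^{p/r}\to0\quad\text{as }n\to\infty.\tag{7}
$$
This is clear for compactly supported $f$, and follows in general from density and Hölder's inequality. Thus (1) implies (2). ∎

### A.2 Proof of Lemma 2

We apply $\omega_r$ to probability laws in the obvious way. Truncation from above does not increase $\omega_r$. For $r=1$, this follows from the identity $\omega_1=2\langle(x-f)_+\rangle$.

Let $\mathbb P(X>s)=s^{-p}$ for $s\ge1$. The mixture $(1-\theta)\delta_1+\theta\,\mathrm{law}(X)$ has
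$$
\omega_1=\frac{2\theta}{p-1}\Big(1+\frac\theta{p-1}\Big)^{1-p},\qquad 
\omega_2^2=\frac{2\theta}{(p-1)(p-2)}-\frac{\theta^2}{(p-1)^2},
$$
the latter for $p>2$. Both increase on $[0,1]$, with maxima $1/K_p$ and $1/Q_p^2$.

For $\lambda>1$, let $X_\lambda=\lambda^{\lfloor\log_\lambda X\rfloor}$ and
$$
w(\lambda)=\max_{0\le\theta\le1}\omega_r\big((1-\theta)\delta_1+\theta\,\mathrm{law}(\lambda X_\lambda)\big).
$$
As $\lambda\downarrow1$, we have $\lambda X_\lambda\to X$ in $L^r$. Hence $w(\lambda)$ tends to $1/K_p$ or $1/Q_p$, respectively.

Fix $\lambda$, $n$ and $\epsilon>0$. We define functions $g_n,\dots,g_0$ on $(0,1)$. A *$k$-block* is an open interval tiled by countably many rescaled copies of $g_k$, each no longer than $\epsilon$ times its distance from the ends of the block. Let $g_n\equiv\lambda^n$. For $k<n$, let $g_k$ consist of a central $(k+1)$-block of length $\lambda^{-p}$, and equal $\lambda^k$ elsewhere.

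The law $\mu_k$ of $g_k$ is that of $\min\{\lambda^kX_\lambda,\lambda^n\}$. On any initial or final segment of a $k$-block, the law is within $\epsilon$ of $\mu_k$ in total variation.

Let $f$ be a $0$-block on $(0,1)$ and zero elsewhere. Suppose an interval $I$ lies in a $k$-block but in no $(k+1)$-block, where $k<n$. It meets each $(k+1)$-block in an initial segment, a final segment, the whole block, or not at all. The law of $f$ on $I$ is therefore within $\epsilon$ of a mixture of $\delta_{\lambda^k}$ and $\mu_{k+1}$. Hence $\omega_r(I)\le\lambda^kw(\lambda)+o(1)$, uniformly as $\epsilon\to0$. Also, $f\ge\lambda^k$ on $I$ outside a fixed countable set. Inside an $n$-block the oscillation is zero.

If $I$ is not contained in $(0,1)$, then for small $\epsilon$,
$$
\langle f^r\rangle_I\le(\mathbb EX^r+1)\,|I\cap(0,1)|/|I|.
$$
Consequently, with $A$ depending only on $p$ and $r$,
$$
f_r^\#(t)\le w(\lambda)f(t)+o(1)\mathbf 1_{(0,1)}(t)+A(1+|t|)^{-1/r}\quad\text{a.e.}
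$$
The last term is in $L^p$, while $\|f\|_p^p\ge n(1-\lambda^{-p})$. Letting $\epsilon\to0$ and then $n\to\infty$ gives $C\ge1/w(\lambda)$. Now let $\lambda\downarrow1$. ∎

## B Mean Oscillation

Write $K=K_p$. Bernoulli's inequality gives $q^{p-1}\ge2$ for $p\ge2$, which is equivalent to $p-\beta\ge1$.

**Lemma 6 (Endpoint Inequality).** *For $p\ge2$, $x>0$, $0\le a\le x$ and $h\ge0$,*
$$
\beta x^p+(x-a)\Big(\frac\kappa2x^{p-2}h-p\beta x^{p-1}\Big)\le(p-1)a^p+K^ph^p.
$$

*Proof.* By homogeneity, let $x=1$. Put $Y=p(1-a)\in[0,p]$ and $X=qa=(p-Y)/(p-1)$. Young's inequality gives
$$
\frac\kappa2(1-a)h=p(Kh)(q^{1-p}Y)\le K^ph^p+(p-1)q^{-p}Y^q.
$$
It remains to show that $\Phi(Y):=X^p-Y^q-2q(1-Y)\ge0$. We have $\Phi(1)=\Phi'(1)=0$ and
$$
\Phi''=q\big(X^{p-2}-(q-1)Y^{q-2}\big).
$$
Since $X^{p-2}Y^{2-q}$ is log-concave, the set $\{\Phi''\ge0\}$ is an interval containing $1$. Thus $\Phi\ge0$ on that interval, and $\Phi$ is concave on either side of it. Finally, $\Phi(0)=q^p-2q\ge0$, and $\Phi(p)=2p-p^q\ge0$ because $p\le2^{p-1}$. ∎

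### B.1 Proof of Lemma 3

Write $Z=f_1^\#$. The oscillation is continuous in the endpoints of the interval, including degenerate intervals, so $Z$ is continuous. Jensen's inequality and the bound $(\pm f-c)_+\le|f|$ give
$$
(p-\beta)|\langle f\rangle_I|^p\le U(I)/|I|\le p^2\langle|f|\rangle_I^p.\tag{8}
$$

The function $R(I)=(W(I)-U(I))/|I|$ extends continuously to degenerate intervals $\{t\}$. Its value there is $(1-p+\beta)|f(t)|^p-K^pZ(t)^p\le0$. Suppose that $\eta=\max R>0$, and let $I=[u,v]$ be a shortest maximizer.

Replacing $f$ by $-f$ if needed, assume $x=\langle f\rangle_I\ge0$. Put $h=\omega_1(I)$, so that $Z\ge h$ on $I$. The numbers $x$ and $h$ are not both zero, since otherwise $f=0$ on $I$ and $R(I)\le0$.

**Step 1: Small averages.** Let $p\ge6$. Then $K/3\ge K_6/3=1.2^4$ and $1.2^{24}>76$. Since $1.2^{4p}/(2p^2+4)$ increases for $p\ge6$,
$$
K^p\ge(2p^2+4)3^p.\tag{9}
$$

We use Riesz's rising sun lemma in the following form (see Klemes 1985). If $\langle g\rangle_{I'}\le\lambda$, there are countably many disjoint subintervals of $I'$ on which $g$ has average $\lambda$, and $g\le\lambda$ almost everywhere outside them.

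Suppose $Z\ge z>0$ on $I'$ and $\langle|f|\rangle_{I'}\le mz$, where $m\in\{1,2\}$. Apply the lemma to $|f|$ with $\lambda=3z$. The selected intervals occupy a fraction at most $m/3$ of $I'$. On each of them, $W$ is at most $p^23^pz^p+\eta$ per unit length, by (8). Outside them the integrand is at most $(3^p-K^p)z^p$. Therefore
$$
\frac{W(I')}{|I'|}\le\frac{m\eta}3+\frac{z^p}3\big(mp^23^p+(3-m)(3^p-K^p)\big)\le
\begin{cases}\eta/3-K^pz^p/2,&m=1,\\ 2\eta/3,&m=2.\end{cases}\tag{10}
$$

If $x\le h$, take $I'=I$, $z=h$ and $m=2$. Since $U\ge0$, this gives $R(I)<\eta$, a contradiction. We may thus assume that either $p\ge6$ and $x>h$, or $f\ge0$ and $x>0$.

**Step 2: Choice of an endpoint.** The function $\int_u^t(f-x)$ has no zero in $(u,v)$. Otherwise $I$ would split into two intervals with average $x$. Both $W$ and $U$ are additive under such a split, so both pieces would be shorter maximizers.

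It follows that $f(u)\le x$ or $f(v)\le x$. After reflection, assume $a:=f(u)\le x$.

**Step 3: A nonnegative endpoint value.** Suppose $a\ge0$, and let
$$
G(t)=W([t,v])-U([t,v])-\eta(v-t).
$$
Then $G\le0$ and $G(u)=0$. The average over $[t,v]$ has derivative $(x-a)/|I|$ at $t=u$. Moreover, $\kappa\int_0^ac^{p-2}(a-c)\,dc=pa^p$. Hence
$$
G'(u)=\eta+(p-1)a^p+K^pZ(u)^p-\beta x^p-(x-a)\Big(\frac\kappa2x^{p-2}h-p\beta x^{p-1}\Big).
$$
Lemma 6 gives $G'(u)\ge\eta>0$, a contradiction. This completes the proof for nonnegative $f$.

**Step 4: A negative endpoint value.** Suppose $a<0$, so that $p\ge6$ and $x>h$. Some initial segment $I_0$ of $I$ has average zero. Let $\theta=|I_0|/|I|$. The remainder $I_1$ has average $x_1=x/(1-\theta)$. Since $h=2\langle(x-f)_+\rangle_I\ge2\theta x$, we have $\theta<1/2$.

Apply (10) to $I_0$ with $m=1$ and $z=\max\{h,\omega_1(I_0)\}$. This gives
$$
W(I_0)\le\big(\eta/3-K^ph^p/2\big)|I_0|.\tag{11}
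$$
For every $c$ we have $\int_{I_1}(f-c)_+\le\int_I(f-c)_+$, and the right side is at most $|I|h/2$ when $c\ge x$. Thus
$$
\Delta:=\frac{U(I_1)-U(I)}{|I|}\le(x_1^{p-1}-x^{p-1})\Big(\frac{p^2h}2-\beta x\Big).
$$
We claim that $\Delta\le\theta K^ph^p/2$.

Suppose $\theta\le1/4$. The maximum of $x^{p-1}(p^2h/2-\beta x)$ over $x\ge0$ is $q2^{1-p}K^ph^p$, attained at $x=qKh/2$. By convexity, $(1-\theta)^{1-p}-1\le4\theta((4/3)^{p-1}-1)$. Therefore
$$
\Delta\le4q\big((2/3)^{p-1}-(1/2)^{p-1}\big)\,\theta K^ph^p.
$$
The coefficient decreases for $p\ge6$ and is less than $0.483$ at $p=6$.

Suppose $1/4<\theta<1/2$. Then $x_1\le h/(2\theta(1-\theta))<3h$. By (9),
$$
\Delta\le p^23^ph^p/6\le K^ph^p/12\le\theta K^ph^p/3.
$$

This proves the claim. Combining it with (11) and $W(I_1)\le U(I_1)+\eta|I_1|$ gives
$$
W(I)-U(I)\le\eta|I_0|/3+\eta|I_1|<\eta|I|,
$$
a contradiction. ∎

### B.2 Proof of Proposition 1

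Let $p\ge6$. Apply Lemma 3 to $f-\langle f\rangle_J$, for which $U(J)=0$. This gives (1), and Lemma 1 gives (2).

For $p\ge2$ and $f\ge0$, Lemma 3 and (8) give $W(J)\le p^2|J|\langle f\rangle_J^p$. Then (2) follows from (7). In both cases, Lemmas 1 and 2 show that the constant is best.

For signed $f$, let $x=\langle f\rangle_I$ and $x'=\langle f_+\rangle_I\ge\max\{x,0\}$. Then $(f_+-x')_+\le(f-x)_+$, so $(f_+)_1^\#\le f_1^\#$. The same holds for $f_-$. Adding the $p$th powers of the two inequalities gives the constant $2^{1/p}K_p$. ∎

## C Quadratic Oscillation

### C.1 Proof of Lemma 4

For $b\ge0$ and $z>0$, define a function affine in $(x,y)$ by
$$
P(b,z;x,y)=b^p-C^pz^p+pb^{p-1}(x-b)+z^{p-2}T(b/z)(y-2bx+b^2).
$$
Write $a=b/z$, $d=(x-b)/z$, $\sigma^2=(y-x^2)/z^2$ and $L=\ell(a)+1/\ell(a)$. Differentiation and (3) give
$$
\begin{aligned}
P_b&=z^{p-1}T'(a)\,(d^2-Ld+\sigma^2),\\
P_z&=z^{p-1}\big[((p-2)T-aT')(d^2+\sigma^2)-pC^p\big].
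\end{aligned}\tag{12}
$$

On the strip $0\le y-x^2<z^2$, let
$$
V(x,y,z)=\min\{P(az,z;|x|,y):a\ge0,\ a+\ell(a)\ge|x|/z\}.
$$
The feasible set is a half-line whose endpoint varies continuously. We have $P_b>0$ when $d<0$, and $P_b<0$ when $d=\ell(a)$. Hence the minimum exists, $V$ is continuous, and every minimizer satisfies $0\le d<\ell(a)$. In particular, a minimizer $b$ stays feasible when $(x,y,z)$ is perturbed. We record three properties of $V$.

- It is concave along segments in the strip, because it is locally touched from above by an affine function at every point. At $x=0$ the minimizer is $b=0$, and that affine function does not depend on $x$.
- It is nonincreasing in $z$, because (4) and (12) give $P_z\le0$ at a minimizer.
- It satisfies $V(x,x^2,z)=|x|^p-C^pz^p$, because $b=|x|$ is the minimizer when $\sigma=0$.

Write $Z=f_2^\#$, which is continuous and positive. Fix $\lambda>1$. For $I\subset J$, put $X_I=(\langle f\rangle_I,\langle f^2\rangle_I)$, $z_I=\lambda\min_IZ>\omega_2(I)$, and
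$$
R(I)=\langle|f|^p-C^p\lambda^pZ^p\rangle_I-V(X_I,z_I).
$$
The function $R$ is continuous and vanishes on degenerate intervals. Suppose its maximum is positive, and let $I$ be a shortest maximizer.

Cut $I$ at $t$ into a left piece $I_-$ and a right piece $I_+$. The point $X_I$ lies on the segment $[X_{I_-},X_{I_+}]$. Let $\psi(t)$ be the derivative of the concave function $y-x^2$ at $X_I$ in the direction $X_{I_+}-X_{I_-}$.

If $\psi(t)=0$ for some $t$, then $y-x^2\le\omega_2(I)^2$ on the whole segment. If $\psi>0$ everywhere, this bound holds on $[X_{I_-},X_I]$, and $X_{I_+}\to X_I$ as $t$ approaches the left endpoint. The case $\psi<0$ is symmetric. So for some cut, the segment lies in the strip $y-x^2<z_I^2$.

Since $z_{I_\pm}\ge z_I$, concavity and monotonicity bound $R(I)$ by a weighted average of $R(I_-)$ and $R(I_+)$. This contradicts the choice of $I$. Hence $R(J)\le0$.

Finally, $z_J\ge\lambda\omega$, so $V(X_J,z_J)\le V(X_J,\lambda\omega)$. Bound the latter by choosing $b=|x|$, and let $\lambda\downarrow1$. This gives (5). ∎

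### C.2 Proof of Lemma 5

Let $\ell_\rho=\sqrt{1-2/\rho}$. At the terminal point, $\ell=\ell_\rho$, $H=1$ and $2a/L=\rho-2$. In the region $0<D\le E\le E_\rho$ with $a<a_\rho$, we have
$$
\ell\ge\ell_\rho,\qquad H\le a/a_\rho<1,\qquad0\le E'\le E.\tag{13}
$$
In particular, $E$ is monotone and bounded away from zero. On any interval where $E\ge1/2$, the second equation of (6) reads
$$
-\ell'=\Lambda(\tau,H):=\frac{1-\tau}{1-\tau H}\in[0,1),\qquad\tau=\frac DE=(1+\ell^2)D.\tag{14}
$$

*Existence.* For $p=3$, the constants $D=E=E_\rho$ solve (6). For $p>3$, impose the terminal values at $a_\rho-\epsilon$ and solve backward. The region is invariant, since $(E-D)'=-(p-3)E/a<0$ when $D=E$, and $D'<0$ when $D=0$.

By (13), a subsequence converges to a solution as $\epsilon\to0$. The limit has $D>0$, because an interior zero would have $D'<0$.

*Uniqueness.* Away from $a_\rho$ the system is locally Lipschitz, and near $a_\rho$ we can use (14). The function $\Lambda$ decreases in $\tau$ and increases in $H$, with $|\Lambda_\tau|\le1/(1-H)$.

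Take two solutions. Where $\ell_1>\ell_2$, we have $H_1<H_2$ and $\tau_1\ge\tau_2-2|D_1-D_2|$. Thus, almost everywhere,
$$
-\frac{d}{da}|\ell_1-\ell_2|\le\frac{2|D_1-D_2|}{1-a/a_\rho}.
$$
Near $a_\rho$, the linear equation for $D$ gives $|D_1-D_2|\le A(a_\rho-a)\sup_{[a,a_\rho]}|\ell_1-\ell_2|$ for some constant $A$. Gronwall's inequality proves uniqueness. Compactness, uniqueness and (13) then give the continuity of $E_0$.

*The critical exponent.* In the backward direction the system is cooperative: $-D'$ increases in $E$, and $-E'$ increases in $D$. Moreover, $-D'$ decreases in $p$.

Take $\rho=p$ and $p_2>p_1$. At $a_{p_1}<a_{p_2}$, the second solution satisfies $D_2\le E_2\le E_{p_2}<E_{p_1}$. The comparison principle for cooperative systems shows that $E_0(p,p)$ is nonincreasing. Hence $E_0(p,p)-(1-2/p)$ is continuous and strictly decreasing. At $p=3$ it equals $3/4-1/3>0$.

At $p=\rho=4$, put $s=a/a_\rho$, where $a_\rho=3/\sqrt2$. From $(D/a^2)'=-E/a^3$ and $E\le2/3$, we get $D\le(1+s^2)/3$. If $E_0\ge1/2$, then (14) holds throughout, and $-\ell'\ge1-\tau\ge(1-2s^2)/3$. Since also $-\ell'\ge0$,
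$$
\ell(0+)\ge\frac1{\sqrt2}+a_\rho\int_0^{1/\sqrt2}\frac{1-2s^2}3\,ds=\frac1{\sqrt2}+\frac13>1,
$$
which is impossible. So $E_0(4,4)<1/2$, and $p_0\in(3,4)$. ∎

### C.3 Construction of Admissible Pairs

**Lemma 7 (Admissibility).** *Let $\rho\ge p>3$ and $C=C(p,\rho)$. The function $\ell$ of (6) extends to a pair $(\ell,T)$ admissible for $C$, with*
$$
T(0)=\frac{p}{p-2}\,C^pE_0(p,\rho),\qquad T(a)=O(a^{p-2})\ \text{ as }a\to\infty.
$$
*On $[0,a_\rho]$, equality holds in (4) wherever $\ell<1$.*

*Proof.* Define $T=pC^pD+\tfrac12p(p-1)a^{p-2}$. The first equation of (6) gives
$$
(p-2)T-aT'=pC^pE.\tag{15}
$$
This yields (4), with equality where $\ell<1$.

Let $S=(p-2)D-E-2aD/L$. By (15), equation (3) is equivalent to
$$
S=-\frac{(p-1)(p-2)}{2C^p}\,a^{p-2}.
$$
This holds at $a_\rho$ by the definition of $C$. The definitions of $L$ and $H$ give $2aL'/L^2=HE'/E$ almost everywhere. Therefore
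$$
aS'-(p-2)S=a\Big[\frac2L(E-D)-E'\Big(1-\frac{HD}E\Big)\Big]=0,
$$
and (3) holds on $(0,a_\rho]$.

In particular, $T'=2pC^pD/L$ is positive and bounded. Hence $T$, $D$ and $T'$ have limits at zero, and (15) gives $T(0)$. By (14), $a+\ell(a)$ is strictly increasing on $[0,a_\rho]$.

For $s=a/a_\rho\ge1$, set
$$
E=E_\rho,\qquad D=E_\rho\,\frac{1+(p-3)s^{p-2}}{p-2},
$$
and define $T$ as before. Then (15) persists, and $T'=T'(a_\rho)s^{p-3}$. On this range, define $\ell\le1$ through (3), that is,
$$
\ell+\frac1\ell=L(a_\rho)\,\frac{s^{3-p}+(p-3)s}{p-2}.
$$
The derivative of the right side with respect to $a$ lies in $[0,2/(\rho-2))$. Thus $\ell\le\ell_\rho$, which gives (4). Since $2/(\rho-2)=\ell_\rho^{-2}-1\le\ell^{-2}-1$, we also get $\ell'>-1$. ∎

### C.4 Extremal Functions

**Lemma 8 (Attainment).** *Let $\rho>p>3$, and take the pair of Lemma 7. There is a mean-zero function $f$ on $(0,1)$ with variance $1$, such that $f,f_2^\#\in L^p$ and*
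$$
\int_0^1\big(|f|^p-C^p(f_2^\#)^p\big)\ge T(0)-C^p.
$$

*Proof.* Regard $a$ and $\ell$ as continuous functions of $\xi=a+\ell(a)$. For $s\ge0$, solve
$$
\frac{d\xi}{ds}=\ell-\frac{\xi(1-\ell^2)}2,\qquad\frac{dz}{ds}=\frac{1-\ell^2}2\,z,\qquad\xi(0)=\ell(0),\quad z(0)=1.
$$
The first right side equals $\ell(1+\ell^2)(1-H)/2$. It is positive for $a<a_\rho$ and zero at $a_\rho$. We solve by separation of variables, and keep $a=a_\rho$ if this value is reached. Then $a\uparrow a_\rho$, and $z=e^{s/\rho+o(s)}$ is nondecreasing in $s$.

Put $t_0=1/(2+2\ell(0)^2)$ and $t=t_0e^{-s}$. On $(0,t_0]$ define
$$
f=az,\qquad x=\xi z,\qquad y=x^2+z^2.
$$
Differentiation in $t$ gives $(tx)'=f$ and $(ty)'=f^2$. Since $\rho>p$, the function $z^p$ is integrable and $tz^p\to0$ as $t\to0$. Hence $x$ and $y$ are the averages of $f$ and $f^2$ over $(0,t)$, and $\omega_2((0,t))=z(t)$.

Extend by $f=0$ and $z=1$ on $[t_0,1-t_0]$, and by $f(1-t)=-f(t)$ and $z(1-t)=z(t)$. Then $f$ has mean zero and variance $2t_0(1+\ell(0)^2)=1$.

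We claim that $f_2^\#\le z$. The variance on an interval is at least the weighted average of the variances on the pieces of any partition. So removing pieces whose variances are at least that of the whole does not increase the variance. By symmetry, it suffices to consider $[u,v]$ with $u<t_0$.

- If $v\le t_0$, remove $(0,u)$ from $(0,v)$. This gives $\omega_2([u,v])\le z(v)=\min_{[u,v]}z$.
- If $t_0<v\le1-t_0$, put $\theta=t_0/v$. The variance on $(0,v)$ is $1-(1-\theta)(1-\theta\ell(0)^2)\le1$. Removing $(0,u)$ gives $\omega_2([u,v])\le1$.
- If $v>1-t_0$, removing both tails from $(0,1)$ gives the same bound.

This proves the claim.

Now differentiate $tP(f,z;x,y)$ on $(0,t_0]$. The chain rule applies because $f$ is continuous and monotone. In (12) we have $d=\ell$ and $\sigma=1$, so $P_b=0$. Also, $P_z=0$ where $\ell<1$, while $z'=0$ where $\ell=1$. The derivative is therefore $P(f,z;f,f^2)=f^p-C^pz^p$. Integration gives
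$$
\int_0^{t_0}(f^p-C^pz^p)=\tfrac12T(0)-t_0C^p.
$$
Adding the other tail and the middle interval gives $T(0)-C^p$. ∎

### C.5 Proof of Proposition 2

*The case $0<p\le2$.* We have $f_2^\#\ge\omega_2(J)$, so Hölder's inequality gives (1) with $C=1$. Equality holds for the function equal to $1$ and $-1$ on the two halves of $J$.

*The case $2<p\le3$.* Take $C^p=\Gamma(p+1)/2$, $\ell\equiv1$, and
$$
T(a)=\frac{p(p-1)}2\int_0^\infty(a+s)^{p-2}e^{-s}\,ds.
$$
Integration by parts gives (3), and $T(0)=C^p$. Since $p\le3$,
$$
(p-2)T-aT'=\frac{p(p-1)(p-2)}2\int_0^\infty s(a+s)^{p-3}e^{-s}\,ds\le(p-2)C^p.
$$
Thus (4) holds, and Lemma 4 gives (1).

For sharpness, use the construction of Lemma 8 with $\ell\equiv1$ and $z\equiv1$, so that $f(t)=\log(1/(4t))$ on $(0,1/4]$. The same variance argument gives $f_2^\#\equiv1$, while $\int_0^1|f|^p=\Gamma(p+1)/2$.

*The case $p\ge p_0$.* Take $\rho=p$ in Lemma 7. Lemma 5 gives $T(0)\le C^p=Q_p^p$, so (1) holds with $Q_p$. Lemmas 1 and 2 give sharpness.

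*The case $3<p<p_0$.* Lemma 4 with the pair for $\rho=p$ shows that (1) holds with some finite constant, because $\omega\le f_2^\#$. As $\rho\to\infty$,
$$
C(p,\rho)^p\sim(p-1)(p-2)\rho^{p-3}\to\infty.
$$
For large $\rho$, Lemma 8 therefore forces $T(0)<C^p$, that is, $E_0(p,\rho)<1-2/p$. The opposite inequality holds at $\rho=p$. By continuity, equality holds at some $\rho_p>p$.

At any such root, $T(0)=C^p$. Lemma 4 gives (1) with the constant $C(p,\rho_p)$, and Lemma 8 shows that this constant is attained. The root is unique because, for $\rho>p$,
$$
\partial_\rho\log C(p,\rho)^p=\frac{(\rho-p)\big[(p-3)(\rho^2-\rho-1)+\rho-2\big]}{\rho(\rho-1)(\rho-2)(\rho-p+1)}>0.
$$

*The line.* For $p>3$, use the pair of Lemma 7 with $\rho=p$. For $p=3$, use $\ell\equiv1/\sqrt3$ and $T(a)=3a+2\sqrt3$. These pairs are admissible for $Q_p$, and $T(a)\le A(1+a)^{p-2}$ for some $A$.

The right side of (5) is thus at most a constant times $\langle f^2\rangle_J^{p/2}$. Multiply by $|J|$ and apply (7) to obtain (2). Lemma 2 gives sharpness. ∎

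## References

Bennett, C. and R. Sharpley (1988). *Interpolation of Operators*. Academic Press.

Burkholder, D. L. (1997). "Sharp norm comparison of martingale maximal functions and stochastic integrals." *Proc. Sympos. Appl. Math.* 52.

Fefferman, C. and E. M. Stein (1972). "$H^p$ spaces of several variables." *Acta Math.* 129.

Grafakos, L. and S. Montgomery-Smith (1997). "Best constants for uncentred maximal functions." *Bull. London Math. Soc.* 29.

Klemes, I. (1985). "A mean oscillation inequality." *Proc. Amer. Math. Soc.* 93.

Korenovskii, A. (1990). "The connection between mean oscillations and exact exponents of summability of functions." *Mat. Sb.* 181.

Kühn, F. and R. L. Schilling (2023). "Maximal inequalities and some applications." arXiv:2204.04690.

Lerner, A. K. (2013). "The John–Nirenberg inequality with sharp constants." arXiv:1303.3310.

Madrid, J. (2026). "The norm of the centered Hardy–Littlewood maximal operator." arXiv:2609.12440.

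Melas, A. D. (2003). "The best constant for the centered Hardy–Littlewood maximal inequality." *Ann. of Math.* 157.

Peskir, G. and A. Shiryaev (2006). *Optimal Stopping and Free-Boundary Problems*. Birkhäuser.

Slavin, L. and V. Vasyunin (2011). "Sharp results in the integral-form John–Nirenberg inequality." *Trans. Amer. Math. Soc.* 363.

Slavin, L. and V. Vasyunin (2012). "Sharp $L^p$ estimates on BMO." *Indiana Univ. Math. J.* 61.

Stolyarov, D. and P. Zatitskiy (2021). "Sharp transference principle for BMO and $A_p$." arXiv:1908.09497.
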